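\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\tr}{\operatorname{tr}}

\title{\bfseries Conservation Laws and Crossing Symmetry\\ in Diagrammatic Many-Body Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture that a diagrammatic approximation for interacting electrons cannot be both crossing symmetric and conserving unless it is exact, assuming no variational structure. Conservation of energy is essential: the Hubbard model has non-exact approximations that obey crossing symmetry, the Schwinger--Dyson equation and all charge and spin Ward identities.
\end{abstract}

\tableofcontents

\section{Introduction}

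In this paper we determine which conservation laws force a crossing-symmetric diagrammatic approximation to be exact.

The two-particle Green's function of interacting electrons is subject to constraints of two kinds. The Pauli principle makes it antisymmetric, a property known as crossing symmetry. Conservation of particle number, spin and energy ties it to the one-particle function through Ward identities. The standard approximations respect one kind of constraint at the expense of the other. Those of Baym and Kadanoff \cite{BK,Baym} are conserving, and the parquet approximation \cite{DM,Bickers} is crossing symmetric. It has been conjectured that only the exact solution can be both. The review \cite{RMP} records this conjecture and attributes it to Bickers and Jani\v{s}. It is also part of the motivation for numerical tests of the two kinds of constraint \cite{CG}.

The arguments for the conjecture that we know of take ``conserving'' to mean ``obtained by functional differentiation''. Smith \cite{Smith} analysed the failure of crossing symmetry for vertices derived from a generating functional; see \cite{Green} for the earlier history and a recent treatment. Kugler and von Delft \cite{KvD} showed that the functional-derivative relation between the self-energy and the vertex, together with the Schwinger--Dyson equation, implies the exact solution; see also \cite{JKP}. The functional-derivative relation, however, prescribes the response to \emph{every} one-body perturbation. The Ward identities prescribe only the response to those generated by symmetries. These arguments therefore leave room for approximations that obey the conservation laws without being variational.

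We work with the Ward identities themselves, and we let the one- and two-particle functions be sums of graphs with arbitrary, independently chosen coefficients, correct to first order. Our main result, Proposition \ref{main}, says that crossing symmetry and the Ward identities for spin and energy force every coefficient to be exact. It holds for general pair potentials and for the Hubbard interaction, it uses only equilibrium systems in zero magnetic field, and it does not assume the Schwinger--Dyson equation. If time-dependent one-body terms are admitted, the coefficients in the Hubbard case may also depend on the sites of the vertices, as they do in dynamical mean-field theory (Proposition \ref{local}).

It is natural to ask whether energy conservation can be replaced by the Schwinger--Dyson equation. The answer depends on the interaction. For general pair potentials it can (Proposition \ref{eom}). For the Hubbard model it cannot: we construct a non-exact approximation, defined at every coupling, that satisfies crossing symmetry, the Schwinger--Dyson equation and the Ward identities for number and spin (Proposition \ref{flav}). If the spin identity is dropped, such approximations can be made correct to any prescribed order (Proposition \ref{anyorder}).

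The special role of energy can be seen at a single vertex. A graph for the response function arises by cutting a line in a graph for the one-particle function. Let $c_e$ measure how far the coefficient of the cut at the line $e$ is from its variational value. Suppose the lines $1,2$ enter a vertex and the lines $3,4$ leave it. A gauge transformation acts on incoming and outgoing lines with opposite signs, so for an on-site interaction number conservation gives only
\begin{equation}
c_1+c_2=c_3+c_4\,.
\end{equation}
A reparametrization of time weights each line by its frequency. Since the frequencies can be varied, energy conservation gives
\begin{equation}
c_1=c_2=c_3=c_4\,.
\end{equation}
The second condition propagates through a connected graph and restores the variational relation. The first has many more solutions, and the counterexamples come from them.

\section{Green's functions and graphs}

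We begin by fixing notation for finite-temperature perturbation theory; see \cite{NO} for a systematic account. Fix an inverse temperature $\beta$. A \emph{system} is a finite set of sites $\Lambda$ with a Hamiltonian
\begin{equation}\label{H}
H=\sum h_{ij}\,c^\dagger_{i\sigma}c_{j\sigma}
+\frac12\sum V_{ij}\,c^\dagger_{i\sigma}c^\dagger_{j\sigma'}c_{j\sigma'}c_{i\sigma}\,,
\end{equation}
where $\sigma,\sigma'\in\{\uparrow,\downarrow\}$, the matrix $h$ is Hermitian and includes the chemical potential, and $V$ is real and symmetric. We consider two classes of systems. In the \emph{pair class} $V$ is arbitrary. In the \emph{Hubbard class} $V_{ij}=U_i\delta_{ij}$ with arbitrary real $U_i$, so that the interaction is $\sum U_in_{i\uparrow}n_{i\downarrow}$.

A point $x=(i,\tau)$ consists of a site and an imaginary time, and $\int dx=\sum_i\int_0^\beta d\tau$. The free propagator is the antiperiodic kernel $g=(\partial_\tau+h)^{-1}$. At equal times the second argument is regarded as later. The one-particle function is defined by $\langle\mathrm T\,\psi_\sigma(x)\bar\psi_\rho(y)\rangle=\delta_{\sigma\rho}G(x,y)$. For any function of four points put
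\[
\overline X(x,y;x',y')=X(x,y';x',y)\,.
\]
A two-particle function is spin-rotation invariant and crossing symmetric if and only if it has the form
\begin{equation}\label{K}
\langle\mathrm T\,\psi_\sigma(x)\bar\psi_\rho(y)\psi_{\sigma'}(x')\bar\psi_{\rho'}(y')\rangle
=\delta_{\sigma\rho}\delta_{\sigma'\rho'}X-\delta_{\sigma\rho'}\delta_{\sigma'\rho}\overline X
\end{equation}
with
\begin{equation}\label{sym}
X(x,y;x',y')=X(x',y';x,y)\,.
\end{equation}
We call a function satisfying (\ref{sym}) \emph{symmetric}. If $X$ is symmetric, so is $\overline X$. We will often use the equivalence
\begin{equation}\label{inv}
C=2X-\overline X\quad\Longleftrightarrow\quad X=\tfrac13(2C+\overline C)\,.
\end{equation}

A \emph{graph} of order $n$ has $n$ vertices, each with two incoming and two outgoing lines, and labelled \emph{ends} $x,y$ or $x,y,x',y'$. One line leaves each of $y,y'$ and one enters each of $x,x'$. Multiple lines and lines from a vertex to itself are allowed. A line from $w$ to $z$ stands for $g(z,w)$. In the Hubbard class a vertex at $(i,\tau)$ stands for $-U_i$. In the pair class each vertex is divided into two halves, with one incoming and one outgoing line each. The halves have a common time and separate sites $i,j$, and the vertex stands for $-V_{ij}$. The \emph{amplitude} of a graph is the product of these factors, summed over the sites and integrated over the times of the vertices. It contains no further signs, spin factors or symmetry factors. We denote a graph and its amplitude by the same letter.

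A \emph{series} is a formal linear combination of graphs whose coefficients are complex numbers independent of the system. The coefficient of $\gamma$ in a series $G$ is written $[G](\gamma)$. All identities between series are understood order by order. The exact $G$ is a series of connected graphs. The exact $X$ equals $G\otimes G+Y$, where $(G\otimes G)(x,y;x',y')=G(x,y)G(x',y')$ and $Y$ is a series of connected graphs.

A \emph{marked graph} $(\gamma,e)$ is a connected graph with two ends and a distinguished line. We write $\gamma_e(k)$ for its amplitude with the kernel $k$ in place of $g$ on the line $e$. For a function $T$ of four points and a one-body operator $A$, put
\begin{equation}
T[A](x,y)=\int dx'dy'\;T(x,y;x',y')A(y',x')\,.
\end{equation}
On a graph, this operation joins the lines at $x'$ and $y'$ into one marked line carrying $gAg$. Cutting the marked line reverses it. Since every vertex has as many incoming as outgoing lines, marked graphs correspond bijectively to the graphs with four ends that are either connected or have two components, with ends $x,y'$ and $x',y$.

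\section{Approximations and Ward identities}

\begin{defn}\label{appr}
A crossing-symmetric approximation is a pair of series $G$ and $X=G\otimes G+Y$ such that $G$ and $Y$ consist of connected graphs, $Y$ is symmetric, and both agree with the exact series in orders zero and one. It is called exact if they agree in all orders.
\end{defn}

The condition in first order excludes the free theory and the theories with a rescaled interaction. Self-consistent schemes such as the parquet approximation fit the definition once their dressed propagators are expanded in terms of $g$.

The identities recalled next are standard \cite{BK,Baym}. Under a spin-independent perturbation $g^{-1}\to g^{-1}+A$, the linear response of the one-particle function computed from (\ref{K}) is $(2Y-\overline X)[A]$. If $A$ is multiplied by a Pauli matrix, the response is $-\overline X[A]$ times that matrix. In the exact theory, the first response can also be found by varying each line of $G$:
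\begin{equation}
(2Y-\overline X)[A]=-\sum_\gamma[G](\gamma)\sum_{e\in\gamma}\gamma_e(gAg)\,.\tag{D}
\end{equation}
We say that an approximation satisfies (D) if every marked graph has the same coefficient on the two sides. This is the functional-derivative relation of the Introduction. We never assume it.

Let $\lambda(i,\tau)$ and $f(\tau)$ be smooth and $\beta$-periodic. Gauge transformations and reparametrizations of time act on a kernel $k(x,y)$, with time arguments $\tau,\tau'$, by
\begin{align}
\delta_\lambda k&=\big(\lambda(x)-\lambda(y)\big)k\,,\\
\delta_fk&=\Big(f(\tau)\partial_\tau+f(\tau')\partial_{\tau'}+\tfrac14\dot f(\tau)+\tfrac14\dot f(\tau')\Big)k\,.
\end{align}
The delta functions coming from the jump of $g$ cancel in $\delta_fg$, which is thus a bounded kernel. One has $\delta_\lambda g=-gA_\lambda g$ and $\delta_fg=-gA_fg$, where
\begin{equation}
A_\lambda=-\dot\lambda+[\lambda,h]\,,\qquad
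A_f=\tfrac12\dot fh-\tfrac14\big(\dot f\,\partial_\tau+\partial_\tau\circ\dot f\big)\,.
\end{equation}
The first operator couples $\lambda$ to the continuity equation. The second couples $\dot f$ to the total energy, written in the bilinear form of Galitskii and Migdal \cite{GM}.

\begin{defn}
An approximation conserves number, spin or energy if, respectively,
\begin{align}
(2Y-\overline X)[A_\lambda]&=\delta_\lambda G\,,\tag{N}\\
-\overline X[A_\lambda]&=\delta_\lambda G\,,\tag{S}\\
(2Y-\overline X)[A_f]&=\delta_fG\tag{E}
\end{align}
for all systems of the class and all $\lambda$ and $f$. It obeys the equation of motion, or Schwinger--Dyson equation, if for all these systems
\begin{equation}
G(x,y)=g(x,y)+\int dz\,dz'\;g(x,z)V(z,z')\,(2X-\overline X)(z,y;z',z')\,,\tag{M}
\end{equation}
where $V(z,z')=V_{ij}\,\delta(\tau-\tau')$.
\end{defn}

The exact series satisfy all four conditions. Subtracting (S) from (N) gives
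\begin{equation}\label{transv}
Y[A_\lambda]=0\,.
\end{equation}
Every graph with two ends is covariant:
\begin{equation}\label{cov}
\delta_\lambda\gamma=\sum_{e\in\gamma}\gamma_e(\delta_\lambda g)\,,\qquad
\delta_f\gamma=\sum_{e\in\gamma}\gamma_e(\delta_fg)\,.
\end{equation}
In the first sum the values of $\lambda$ cancel at each vertex. For the second, replace $g$ by $\dot\theta(\tau)^{1/4}\dot\theta(\tau')^{1/4}g(\theta(\tau),\theta(\tau'))$ with $\theta(\tau)=\tau+sf(\tau)$. The four factors at a vertex make up the Jacobian of $\theta$, and differentiation at $s=0$ gives the claim. This is Baym's argument \cite{Baym}. It shows that (D) implies (N) and (E).

\vspace{3mm}\noindent\textbf{Example}. Let $G$ be the self-consistent Hartree--Fock function of the Hubbard class. By the Bethe--Salpeter equation, its functional derivative is $(C-\overline{G\otimes G})[A]$ with a symmetric series $C$ of connected graphs. Put $Y=\frac13(2C+\overline C)$. By (\ref{inv}), this is a crossing-symmetric approximation that satisfies (D), and hence (N) and (E). It is not exact. So the spin identity has to be part of the conjecture.

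\section{The functional-derivative relation}

To draw conclusions about coefficients from the Ward identities, we must know that physical propagators are general enough to tell graphs apart. Call $k_{ij}(\tau-\tau')$ a \emph{test kernel} if its entries are antiperiodic trigonometric polynomials with complex coefficients.

\begin{prop}\label{test}
Let $\mathcal P(g)$ be a linear combination of amplitudes of the same order and with the same ends, in each of which one line may carry $\delta_\lambda g$ or $\delta_fg$. If $\mathcal P(g)=0$ for all systems of the class and all $\lambda,f$, then $\mathcal P(k)=0$ for every test kernel $k$.
\end{prop}

\begin{proof}
Fix $\Lambda$, $V$, $\lambda$, $f$ and the external points. Add to $\Lambda$ finitely many sites $b$ without interaction. Then $\mathcal P(g)$ involves only the restriction of $g$ to $\Lambda$. It is holomorphic in the entries of $h$ near the Hermitian matrices, so it vanishes for nearby complex $h$ as well. Let the only nonzero entries be $h_{bb}=\varepsilon_b\in\mathbb R$ and $h_{i_bb}=h_{bj_b}=s_b$, where $i_b,j_b\in\Lambda$ and the $s_b$ are small complex numbers. The restriction of $g$ is then $(\partial_\tau-\eta)^{-1}$, with
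\[
\eta=\sum_bs_b^2\,E_{i_bj_b}\,(\partial_\tau+\varepsilon_b)^{-1}
\]
and $E_{ij}$ the matrix units. On $(0,\beta)$ the kernel of $(\partial_\tau+\varepsilon)^{-1}$ is a nonzero multiple of $e^{-\varepsilon\tau}$. By the Stone--Weierstrass theorem, the functions $E_{ij}e^{-\varepsilon\tau}$ span a dense subspace $\mathcal B_0$ of the Banach space $\mathcal B$ of continuous matrix functions on $[0,\beta]$. We regard the elements of $\mathcal B$ as antiperiodic convolution kernels.

Put $g_0=\partial_\tau^{-1}$. The map
\[
\eta\mapsto(\partial_\tau-\eta)^{-1}=g_0+g_0\eta g_0+\cdots
\]
is holomorphic from a ball around $0$ in $\mathcal B$ to the $C^1$ matrix functions on $[0,\beta]$. On the latter space $\mathcal P$ is a continuous polynomial. The composition vanishes near $0$ on each complex line through $0$ in $\mathcal B_0$. Hence it vanishes on a dense subset of the ball, and so on the whole ball.

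A test kernel $k$ contains finitely many frequencies. For small $s$, the kernel $\eta=\partial_\tau-(g_0+sk)^{-1}$ is therefore a trigonometric polynomial lying in the ball. Thus the polynomial $s\mapsto\mathcal P(g_0+sk)$ is zero. Since $\mathcal P$ is homogeneous, the coefficient of the highest power of $s$ is $\mathcal P(k)$.
\end{proof}

Here is the first use of this proposition. In the Hubbard class, take sites $1,\dots,n$ and one further site for each end, and set
\begin{equation}\label{tk}
k_{ij}=t_{ij}\,e^{-\mathrm i\pi(\tau-\tau')/\beta}
\end{equation}
with independent variables $t_{ij}$. In an amplitude of order $n$, extract the coefficient of $U_1\cdots U_n$. The exponentials cancel at every vertex. Up to a nonzero factor common to all graphs, the result is the sum, over all numberings of the vertices by $1,\dots,n$, of the product of the $t_{ij}$ over the lines $j\to i$. We call this polynomial the \emph{symbol} of the graph. In the pair class we use the sites $1,1',\dots,n,n'$ and the coefficient of $V_{11'}\cdots V_{nn'}$.

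Each monomial of a symbol determines the graph. Hence \emph{non-isomorphic graphs have linearly independent amplitudes}. Moreover, taking $\lambda$ independent of time, we see that an identity containing $\delta_\lambda g$ implies the same identity for symbols, with $\delta_\lambda t_{ij}=(\lambda_i-\lambda_j)t_{ij}$.

In the pair class, the lines join through the halves of the vertices into \emph{strands}, which are open or closed. These are the usual fermion lines.

\begin{prop}\label{strand}
In the pair class, suppose that $\sum c(\gamma,e)\gamma_e(\delta_\lambda g)=0$ for all systems and all $\lambda$. Then $c(\gamma,\cdot)$ is constant along each strand of $\gamma$ and vanishes on the open strand.
\end{prop}

\begin{proof}
An automorphism of $\gamma$ fixes the open strand pointwise. It then fixes every strand sharing a vertex with that one, and so on. Thus it is trivial. Fix a numbering of the halves of $\gamma$. Its monomial enters the symbol of the sum with the coefficient
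\[
\sum_ec(\gamma,e)\big(\lambda_{\mathrm{head}(e)}-\lambda_{\mathrm{tail}(e)}\big)\,.
\]
This vanishes for all $\lambda$. So $c$ takes equal values on the two lines at any half of a vertex, and it is zero on the lines at the ends.
\end{proof}

Energy conservation gives much more.

\begin{prop}\label{ED}
In either class, \textup{(E)} implies \textup{(D)}, and therefore \textup{(N)}.
\end{prop}

\begin{proof}
By (\ref{cov}), condition (E) in a given order reads
\begin{equation}\label{cE}
\sum_\gamma\sum_{e\in\gamma}c(\gamma,e)\,\gamma_e(\delta_fg)=0\,,
\end{equation}
where $c$ is, up to sign, the difference of the coefficients on the two sides of (D). We divide the coefficient of each marked graph equally among the lines that represent it, so that $c(\gamma,\cdot)$ is invariant under automorphisms of $\gamma$. We have to show that $c=0$.

Fix $\gamma$ and place it on distinct sites, as in the definition of the symbol. Assign to each line $e$ a variable $t_e$ and a frequency $\nu_e\in(2\mathbb Z+1)\pi/\beta$. Apply Proposition \ref{test} with
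\[
k_{ij}=\sum_{e:\,j\to i}t_e\,e^{-\mathrm i\nu_e(\tau-\tau')}\,,\qquad f=e^{\mathrm i\omega\tau}\,.
\]
Extract from (\ref{cE}) the coefficient of the product of all the $t_e$ and all the couplings of $\gamma$. Only $\gamma$ contributes, and it does so equally for each of its automorphisms.

A line consists of two half-lines. A half-line $a$ carries the factor $e^{\mathrm im_a\tau}$, where $m_a=-\nu_e$ at the head of $e$ and $m_a=\nu_e$ at its tail. The operator $\delta_f$ is a sum of two terms, one for each half-line, and the term for $a$ multiplies this factor by $\mathrm i(m_a+\omega/4)f(\tau)$.

Fix a vertex $z$. Let $\mathcal F$ be the real vector space of assignments $\nu$ such that the sum of the $m_a$ vanishes at every vertex other than $z$. No condition is imposed at the ends. The space $\mathcal F$ is defined by integer equations and contains $\nu\equiv\pi/\beta$. So the admissible frequencies form a translate of a full lattice in $\mathcal F$. Choose an admissible $\nu\in\mathcal F$ for which
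\[
\omega:=-\sum_{a\text{ at }z}m_a\neq0\,.
\]
The integral over the time of $z$ vanishes unless $f$ is inserted at $z$. If it is inserted there, every time integral equals $\beta$. Write $c_a$ for the value of $c(\gamma,\cdot)$ on the line of $a$, and $\bar c$ for the mean of the four $c_a$ at $z$. We obtain
\begin{equation}\label{lin}
0=\sum_{a\text{ at }z}c_a\Big(m_a+\frac\omega4\Big)=\sum_{a\text{ at }z}(c_a-\bar c)\,m_a\,.
\end{equation}
The product of this linear form with $\omega$ vanishes on the translated lattice, hence on $\mathcal F$. The form $\omega$ is nonzero on $\mathcal F$, as a unit flow along a path from $z$ to an end shows. (Paths may traverse lines in either direction.) Therefore (\ref{lin}) holds on all of $\mathcal F$.

Call a half-line at $z$ \emph{free} if it starts a path that reaches an end without returning to $z$. The unit flow along such a path gives $c_a=\bar c$. At least one half-line is free, since $\gamma$ is connected. The others belong to lines from $z$ to itself, or lead into components of $\gamma\setminus z$ without ends. Such a component sends to $z$ as many lines as it receives. So there are either no such half-lines, or exactly two, $a$ and $b$, which are joined by a closed path through $z$. The unit flow along this path gives $c_a=c_b$. As the mean of all four values is $\bar c$, both equal $\bar c$.

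Thus $c(\gamma,\cdot)$ is constant at each vertex, and so on all of $\gamma$. By (\ref{cov}), the extracted identity says that this constant times $\delta_f\gamma$ is zero. For $\nu\equiv\pi/\beta$ the amplitude is a nonzero multiple of $e^{-\mathrm i\pi(\tau-\tau')/\beta}$, which is not annihilated by all $\delta_f$. Hence the constant is zero.
\end{proof}

\section{Rigidity of the exact series}

We can now prove the conjecture.

\begin{prop}\label{main}
In either class, a crossing-symmetric approximation that conserves spin and energy is exact.
\end{prop}

\begin{proof}
By Proposition \ref{ED}, the approximation satisfies (D), (N) and (\ref{transv}).

\emph{The Hubbard class.} Suppose that the approximation first differs from the exact series in order $n$. Then $n\geq2$. Let $\Delta G$ and $\Delta Y$ be the differences in this order, and write their symbols as
\[
\sum_{a,b}t_{xa}t_{by}\,S_{ab}\,,\qquad
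\sum_{a,b,c,d}t_{xa}t_{by}t_{x'c}t_{dy'}\,T_{ab,cd}\,.
\]
Here $S$ and $T$ are polynomials in the entries of the $n\times n$ matrix $t$, and $T_{ab,cd}=T_{cd,ab}$ by (\ref{sym}). Put $\partial_{ab}=\partial/\partial t_{ab}$.

Subtract the exact relation (D) from the approximate one. The difference of the terms $G\otimes G$ is $\Delta G\otimes g+g\otimes\Delta G$, and it accounts exactly for the graphs whose marked line is attached to an end. The remaining marked graphs give
\begin{equation}\label{TS}
2T_{ab,cd}-T_{ad,cb}=-\partial_{dc}S_{ab}\,.
\end{equation}
The left side is unchanged when $(a,b)$ and $(c,d)$ are interchanged. So $\partial_{dc}S_{ab}=\partial_{ba}S_{cd}$, which is the Helmholtz condition for the one-form $\sum S_{ab}\,dt_{ba}$. Since $S$ is homogeneous of degree $2n-1$, we get
\[
S_{ab}=\partial_{ba}\Phi\,,\qquad\Phi=\frac1{2n}\sum_{a,b}t_{ba}S_{ab}\,.
\]
The monomials of $\Phi$ correspond to the graphs of $\Delta G$ with their two ends joined. Hence $\Phi$ has degree two in each row and each column of $t$. These graphs are connected and $n\ge2$, so no vertex has two lines to itself:
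\begin{equation}\label{conn}
\partial_{rr}^2\Phi=0\qquad\text{for all }r\,.
\end{equation}
Solving (\ref{TS}) as in (\ref{inv}), we find
\begin{equation}\label{TPhi}
-3T_{ab,cd}=2\,\partial_{ba}\partial_{dc}\Phi+\partial_{da}\partial_{bc}\Phi\,.
\end{equation}

Next, the symbol of the identity $\Delta Y[A_\lambda]=0$ gives $\sum_{c,d}(\lambda_d-\lambda_c)t_{dc}T_{ab,cd}=0$. Take $\lambda_i=\delta_{ir}$, $b=r$ and $a\neq r$. By (\ref{TPhi}),
\[
3\sum_ct_{rc}\partial_{rc}\partial_{ra}\Phi
=2\sum_dt_{dr}\partial_{dr}\partial_{ra}\Phi+\sum_dt_{dr}\partial_{da}\partial_{rr}\Phi\,.
\]
The polynomial $\partial_{ra}\Phi$ has degree one in row $r$ and degree two in column $r$. By Euler's identity,
\begin{equation}\label{key}
\partial_{ra}\Phi=-\sum_dt_{dr}\,\partial_{da}\Psi\,,\qquad\Psi:=\partial_{rr}\Phi\,,\quad a\neq r\,.
\end{equation}
Apply $\partial_{rr}$ and use (\ref{conn}). This gives $\partial_{ra}\Psi=-\partial_{ra}\Psi$, so $\partial_{ra}\Psi=0$ for $a\neq r$. Also $\partial_{rr}\Psi=0$. Since $\Psi$ is homogeneous of degree one in row $r$, it follows that $\Psi=0$. Now (\ref{key}) shows that $\Phi$ does not depend on row $r$, and so $\Phi=0$. Thus $S=0$ and $T=0$, contrary to the choice of $n$.

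\emph{The pair class.} Call a graph with four ends \emph{direct} if its open strands run from $y$ to $x$ and from $y'$ to $x'$. We write it as $(u|v)$, where $u$ and $v$ are the words of vertices met along these strands, read from $x$ and from $x'$. Closed strands are suppressed in the notation. A graph with two ends is likewise written as the word of its open strand.

Joining $x'$ to $y'$ puts the mark on a closed strand if the graph is direct, and on the open strand otherwise. So (\ref{transv}) and Proposition \ref{strand} show that $Y$, and with it $X$, contains only direct graphs, and that
\begin{equation}\label{rot}
[X](u|v_1v_2)=[X](u|v_2v_1)\qquad\text{for connected graphs}\,.
\end{equation}
In $\overline X[A]$ the graph $(u|v)$ becomes the graph $(uv)$, marked between $u$ and $v$. So (S), (\ref{cov}) and Proposition \ref{strand} give
\begin{equation}\label{join}
[X](u|v)=[G](uv)\,.
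\end{equation}

Let $\gamma$ have the open strand $u$ and a closed strand, which becomes the word $v$ when one of its lines is cut. Relation (D) for this marked line gives
\[
[G](\gamma)=-2[X](u|v)=-2[G](uv)\,.
\]
The graph on the right has the same order and one closed strand fewer. It remains to consider graphs without closed strands. Such a graph is a word in which each letter occurs twice. If its first letter is $a$, it has the form $auav$. By (\ref{join}) and (\ref{rot}),
\begin{align*}
[G](auav)&=[X](a|uav)=[X](a|avu)=[G](aavu)\\
&=[X](aa|vu)=[G](aa)\,[G](vu)\,.
\end{align*}
The last step holds because $(aa|vu)$ is disconnected. By induction, all coefficients of $G$ are determined by those of order at most one, and (\ref{join}) then determines $X$. The exact series obey the same relations and have the same initial values.
\end{proof}

\noindent\textbf{Example} (continuation). The Hartree--Fock approximation first differs from the exact series at $n=2$, where it omits one graph. The corresponding $\Phi$ is a nonzero multiple of $t_{12}^2t_{21}^2$. Here $\Psi=0$ but $\partial_{12}\Phi\neq0$, so (\ref{key}) fails. Thus this approximation violates spin conservation in second order.

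\vspace{3mm}
We turn to the cases in which the equation of motion can replace a conservation law.

\begin{prop}\label{eom}
Let a crossing-symmetric approximation obey the equation of motion. In either class, it is exact if it conserves energy. In the pair class, it is also exact if it conserves number and spin.
\end{prop}

\begin{proof}
Equation (M) expresses $G$ in order $n+1$ through $X$ in order $n$. It is therefore enough to express $X$ through $G$, without raising the order, by a rule that the exact series obey. This induction is the argument of \cite{Smith,KvD}. Under (E), such a rule is provided by Proposition \ref{ED} and (\ref{inv}). Under (N) and (S) in the pair class, $X$ contains only direct graphs and the rule is (\ref{join}). The proof of these two facts used no other assumption.
\end{proof}

If $X$ contains only direct graphs from the start, as in any selection of ordinary Feynman diagrams, then (N) implies (S) in the pair class. Indeed, $Y$ then contributes only marks on closed strands and $\overline X$ only marks on the open strand, and Proposition \ref{strand} separates the two. In this case number conservation alone suffices in the last statement.

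So far the coefficient of a graph could not depend on where its vertices are. This excludes dynamical mean-field theory \cite{DMFT}, which keeps a skeleton graph of the self-energy only when all its vertices lie on one site. To include such rules, fix a finite set $\Lambda_0$ and consider Hubbard systems on sets $\Lambda\supset\Lambda_0$, with $U_i=U$ on $\Lambda_0$ and $U_i=0$ elsewhere. A \emph{located graph} has a site of $\Lambda_0$ assigned to each vertex, and its amplitude contains only the time integrals. We now also let $h$ depend smoothly and periodically on $\tau$, provided that $g$ exists. This adds the term $f\dot h$ to $A_f$, which represents the work of the external field. The relations $\delta_\lambda g=-gA_\lambda g$, $\delta_fg=-gA_fg$ and (\ref{cov}) are unchanged.

\begin{prop}\label{local}
Let $G$ and $Y$ in Definition \ref{appr} be series of located graphs, with coefficients independent of $\Lambda$ and $h$. If \textup{(S)} and \textup{(E)} hold for all $\Lambda$ and all $h(\tau)$, then the approximation is exact.
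\end{prop}

\begin{proof}
We first extend Proposition \ref{test}. In its proof, multiply $h_{i_bb}$ and $h_{bj_b}$ by trigonometric polynomials $p(\tau)$ and $q(\tau)$. The kernels $\eta$ are then combinations of $E_{ij}\,p(\tau)e^{-\varepsilon(\tau-\tau')}q(\tau')$. By the Stone--Weierstrass theorem, they are dense in the continuous matrix functions on the cylinder $0\le\tau-\tau'\le\beta$, $\tau\in\mathbb R/\beta\mathbb Z$. With this cylinder in place of $[0,\beta]$, the same proof gives $\mathcal P(k)=0$ for all antiperiodic trigonometric polynomials $k(\tau,\tau')$. By continuity, this holds for all smooth antiperiodic kernels.

Next we define symbols. Choose sites $i_1,\dots,i_n\in\Lambda_0$, not necessarily distinct, and disjoint intervals $I_1,\dots,I_n\subset(0,\beta)$. Let $\varphi_a$ be a smooth function supported in $\{i_a\}\times I_a$ with $\int\varphi_a^4=1$. Put each end on its own site outside $\Lambda_0$, at a time outside the intervals, and give it a bump function equal to $1$ at that point. In place of (\ref{tk}), use $k=\sum t_{ab}\,\varphi_a\otimes\varphi_b$, and keep the terms of degree two in each of the rows and columns $1,\dots,n$. The result is the previous symbol, restricted to the numberings in which vertex $a$ is located at $i_a$. These symbols, for all choices of $i_1,\dots,i_n$, separate located graphs. Taking $\lambda$ constant on the support of each $\varphi_a$ gives $\delta_\lambda t_{ab}=(\lambda_a-\lambda_b)t_{ab}$, as before.

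Finally, (E) again implies (D). Given a located graph $\gamma$, assign disjoint intervals $I_z$ to its vertices. Give each half-line $a$ at $z$ its own smooth function $\chi_a$, supported at the site of $z$ and in $I_z$, and treat the ends as above. Use $k=\sum_et_e\,\chi_{a(e)}\otimes\chi_{b(e)}$, where $a(e)$ and $b(e)$ are the half-lines at the head and tail of $e$. Only $\gamma$ contributes to the coefficient of $\prod t_e$ in (\ref{cE}). Choose the functions at the vertices other than $z$ so that their integrals are nonzero, and take $f$ supported in $I_z$. After an integration by parts we get
\[
\sum_{a\text{ at }z}(c_a-\bar c)\int d\tau\;f\,\dot\chi_a\prod_{b\text{ at }z,\ b\neq a}\chi_b=0\,.
\]
Taking three of the four functions equal to $1$ on the support of $f$ gives $c_a=\bar c$. So $c(\gamma,\cdot)$ is constant. It vanishes because $\delta_f\gamma\neq0$ for a suitable $f$ supported near the time of an end.

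The Hubbard part of the proof of Proposition \ref{main} now applies without change to each choice of $i_1,\dots,i_n$.
\end{proof}

\section{Non-exact approximations to the Hubbard model}

We now show that the last statement of Proposition \ref{eom} fails in the Hubbard class.

\subsection{A model with ten flavours}

The approximation will be extracted from the exact Green's functions of an auxiliary Hamiltonian. The use of auxiliary Hamiltonians to generate approximations goes back to Kraichnan \cite{Kr}. The way in which an invariant tensor produces linear relations between weights of graphs is familiar from Lie algebra weight systems \cite{BN}.

Let $P>Q\geq1$ be integers with
\begin{equation}\label{PQ}
PQ-1=(P-Q)^2\,.
\end{equation}
The first solutions are $(2,1)$, $(5,2)$ and $(13,5)$. Put $W=\mathbb C^P\otimes\mathbb C^Q$ and $N=PQ$. On $W\otimes W$, let $p$ interchange the two factors $\mathbb C^P$, let $q$ interchange the two factors $\mathbb C^Q$, and let $F=pq$. Define
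\[
R=\tfrac12(q-p)\,,\qquad R'=\tfrac12(q+p)\,.
\]
Then $RF=-R$, $R'F=R'$, $RR'=0$ and $R^2=\frac12(1-F)$. Also
\begin{equation}\label{traces}
\tr R=\tfrac12N(P-Q)\,,\qquad\tr R'=\tfrac12N(P+Q)\,,\qquad\tr R^2=\tfrac12N(N-1)\,.
\end{equation}
To a Hubbard system we associate fermions with flavour space $W$ and the Hamiltonian
\begin{equation}\label{Haux}
H'=\sum h_{ij}\,c^\dagger_{i\mu}c_{j\mu}
+\frac12\sum u_i\,R_{\mu\nu,\kappa\rho}\,c^\dagger_{i\mu}c^\dagger_{i\nu}c_{i\rho}c_{i\kappa}\,,
\qquad u_i=\frac{U_i}{P-Q}\,.
\end{equation}
For $(P,Q)=(2,1)$ this is the Hubbard Hamiltonian itself. In general the interaction is invariant under $U(P)\times U(Q)$ at each site. Since $W$ is irreducible under this group, the one-particle function of $H'$ is $G\cdot1_W$ with a scalar $G$. Its two-particle function
\[
\mathcal K_{\mu\nu,\kappa\rho}=\langle\mathrm T\,\psi_\mu(x)\bar\psi_\kappa(y)\psi_\nu(x')\bar\psi_\rho(y')\rangle
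\]
takes values in $\mathrm{End}(W\otimes W)$. Set
\begin{equation}\label{Xflav}
X_s=\frac{\tr(R\mathcal K)}{\tr R}\,,\qquad
X_t=\frac{\tr(R'\mathcal K)}{\tr R'}\,,\qquad
X=\tfrac12(X_s+X_t)\,.
\end{equation}

\begin{prop}\label{flav}
The pair $(G,X)$ is a crossing-symmetric approximation for the Hubbard class. It conserves number and spin and obeys the equation of motion. For $Q\geq2$, in particular for $(P,Q)=(5,2)$, it is not exact.
\end{prop}

\begin{proof}
Fermi statistics gives $\overline{\mathcal K}=-\mathcal KF$ and $\mathcal K(x',y';x,y)=F\mathcal K(x,y;x',y')F$. So $X_s$ and $X_t$ are symmetric, and
\begin{equation}\label{st}
\overline X_s=X_s\,,\qquad\overline X_t=-X_t\,.
\end{equation}
In the perturbation expansion for $H'$, each graph is multiplied by a flavour tensor that does not depend on the system. Hence $G$ and $X$ are series. The disconnected part of $\mathcal K$ is $G\otimes G-\overline{G\otimes G}\,F$, and so that of $X$ is $G\otimes G$.

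\emph{Equation of motion.} The equation of motion for $H'$ is
\[
G(x,y)\,1_W=g(x,y)\,1_W+\int dz\;g(x,z)\,u(z)\,\tr_2\big(R\,\mathcal K(z,y;z,z)\big)\,,
\]
where $\tr_2$ is the trace over the second factor $W$. Take the trace and use $u\tr R/N=U/2$. This gives
\[
G(x,y)=g(x,y)+\frac12\int dz\;g(x,z)U(z)X_s(z,y;z,z)\,.
\]
By (\ref{sym}) and (\ref{st}), $X_t$ vanishes at $x=x'$. Since $2X-\overline X=\frac12X_s+\frac32X_t$, we obtain (M).

\emph{First order.} By (M), the function $G$ is correct to first order. The connected part of $\mathcal K$ in first order is the one-vertex graph with the vertex factor $-u(R-RF)=-2uR$. Its contribution to $X_t$ is zero. By (\ref{traces}) and (\ref{PQ}), its vertex factor in $X$ is
\[
-u\,\frac{\tr R^2}{\tr R}=-U\,\frac{PQ-1}{(P-Q)^2}=-U\,,
\]
which is the exact value.

\emph{Ward identities.} Put $\mathcal L=\mathcal K-G\otimes G\cdot1$, and let $\mathfrak g\subset\mathrm{End}\,W$ be the span of $\mathfrak{gl}_P\otimes1$ and $1\otimes\mathfrak{gl}_Q$. For $\xi\in\mathfrak g$, the density $c_i^\dagger\xi c_i$ commutes with the interaction in (\ref{Haux}). Its continuity equation is the exact Ward identity
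\[
\tr_2\big((1\otimes\xi)\,\mathcal L[A_\lambda]\big)=\xi\,\delta_\lambda G\,.
\]
Multiply by $\xi'\in\mathfrak g$ and take the trace. Since $\tr(\xi'\xi)=\tr\big((\xi'\otimes\xi)F\big)$, we get
\[
\tr\big(C\,\mathcal L[A_\lambda]\big)=\tr(CF)\,\delta_\lambda G\qquad\text{for all }C\in\mathfrak g\otimes\mathfrak g\,.
\]
Both $p$ and $q$ belong to $\mathfrak g\otimes\mathfrak g$, since each has the form $\sum E_{ab}\otimes E_{ba}$ in its own factor. Taking $C=R$ and $C=R'$ gives
\[
(X_s-G\otimes G)[A_\lambda]=-\delta_\lambda G\,,\qquad
(X_t-G\otimes G)[A_\lambda]=\delta_\lambda G\,.
\]
The half-sum of these equations is (\ref{transv}). By (\ref{st}), their half-difference is (S). Together they give (N).

\emph{Non-exactness.} Take one site, with $h=\varepsilon$ and $U\neq0$. The spectral function of the Hubbard atom is supported at $\varepsilon$ and $\varepsilon+U$. For $Q\geq2$, the operator $R$ has the eigenvalue $-1$ on the nonzero subspace $S^2\mathbb C^P\otimes\bigwedge^2\mathbb C^Q$ of $\bigwedge^2W$. Adding a second particle can therefore cost the energy $\varepsilon-u$. All weights in the Lehmann representation of $G$ are nonnegative, so its spectral function has positive weight at this third point. Both Green's functions are real-analytic in $U$. Hence their perturbation series differ.
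\end{proof}

This approximation is more than a formal series. Formulas (\ref{Haux}) and (\ref{Xflav}) define it for all real couplings, and the identities used in the proof hold for all of them. The function $G$ has a nonnegative spectral function, and by (M) it is correct through second order. By Proposition \ref{main}, the approximation violates (E) when $Q\ge2$.

\subsection{Approximations correct to any order}

If spin conservation is not required, agreement with the exact series to any finite order still does not imply exactness.

\begin{prop}\label{anyorder}
For every $m\geq1$, the Hubbard class has a crossing-symmetric approximation that conserves number, obeys the equation of motion and is correct through order $m$, but is not exact.
\end{prop}

\begin{proof}
Write the interaction as $Un_\uparrow n_\downarrow$. Its diagrams are graphs whose lines are coloured $\uparrow$ or $\downarrow$, so that each vertex has one incoming and one outgoing line of each colour. Lines of one colour join into strands, and each closed strand contributes a factor $-1$. The exact $G$ is the sum of the connected diagrams with one open strand, of a fixed colour. Consider the diagrams without vacuum components that have open strands $A$ from $y$ to $x$ and $B$ from $y'$ to $x'$, with $A$ coloured $\uparrow$. Let $Z$ be the sum of those in which $B$ is coloured $\downarrow$, and $D$ the sum of those in which it is coloured $\uparrow$. In the exact theory $X=Z$ and $X-\overline X=D-\overline D$, so that
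\begin{equation}\label{XZD}
2X-\overline X=Z+D-\overline D\,.
\end{equation}

To a diagram associate a bipartite multigraph $\Gamma$. Its nodes are the strands, and each vertex of the diagram is an edge joining the two strands that pass through it. Recall that the blocks of a multigraph are its maximal connected subgraphs without a cut node. Put $w(\Gamma)=0$ if some block consists of two nodes joined by exactly $m+2$ edges, and $w(\Gamma)=1$ otherwise. Then $w$ is multiplicative when two multigraphs are glued at one node or joined by a single edge.

Now weight the diagrams of $G$, $Z$ and $D$ by
\[
w(\Gamma)\,,\qquad w(\Gamma+AB)\,,\qquad w(\Gamma/AB)\,,
\]
respectively. Here $\Gamma+AB$ has an extra edge between $A$ and $B$, and $\Gamma/AB$ has these two nodes identified. Define $X$ by (\ref{XZD}) and (\ref{inv}).

The weighted $Z$ and $D$ are symmetric. By multiplicativity, each has the disconnected part $G\otimes G$. The same then holds for $X$. All weights through order $m$ equal $1$. So we have a crossing-symmetric approximation that is correct through order $m$.

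To check (N), write
\[
2Y-\overline X=(Z-G\otimes G)+(D-G\otimes G)-\overline D\,.
\]
In the first two terms, contraction with $A_\lambda$ closes the strand $B$ and marks one of its lines. The weight does not depend on which line is marked, so the sum over the lines of $B$ telescopes to zero. In the last term the two open strands are joined, and the weight $w(\Gamma/AB)$ is the weight of the resulting diagram in $G$. The sum over the lines of its open strand telescopes to $\delta_\lambda G$.

To check (M), note that $D-\overline D$ vanishes at $x=x'$, because $D$ is symmetric. The operation on the right side of (M), applied to $Z$, adds a vertex to $A$ next to the end $x$ and closes $B$ through it. This is a bijection onto the diagrams of $G$ of positive order, and it replaces $\Gamma$ by $\Gamma+AB$. So the weights on the two sides agree.

Finally, in order $m+2$ the series $G$ omits exactly those diagrams that have one closed strand, with all the vertices lying both on it and on the open strand. Such diagrams exist and all have the same sign. By the linear independence of graphs, their sum is nonzero.
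\end{proof}

\section{Conclusion}

For crossing-symmetric diagrammatic approximations to the Hubbard model that conserve particle number, we have decided which combinations of spin conservation, energy conservation and the equation of motion imply exactness. Energy conservation together with either of the other two does. Energy conservation alone does not, and neither do the other two together. For general pair potentials the last combination also implies exactness. The conjectured incompatibility of the conservation laws with the Pauli principle is thus true, but for the Hubbard model it cannot be deduced from the charge and spin identities.

The rigidity statements concern series whose coefficients are the same for all one-body Hamiltonians. They do not apply to schemes in which parameters are adjusted to satisfy sum rules in each individual system, and they say nothing about terms that are invisible in perturbation theory.

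Two questions remain open. First, the approximations of Proposition \ref{flav} conserve spin but are known to be correct only in low orders, while those of Proposition \ref{anyorder} are correct to high order but are not shown to conserve spin. We do not know whether (N), (S) and (M), together with correctness through some fixed finite order, imply exactness in the Hubbard class. Second, since $R$ and $R'$ are indefinite, the two-particle function (\ref{Xflav}) need not inherit the positivity properties of $\mathcal K$. It would be interesting to know whether positivity at the two-particle level can take the place of energy conservation.

\end{document}
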